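\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Irreversible investment with fixed adjustment costs and many capital goods:\\ a solution by optimal quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a stochastic impulse control problem of dimension $d+1$, for every $d$. A firm invests irreversibly in $d$ complementary capital goods and pays a joint fixed cost at each investment. Demand is a one dimensional diffusion or a spectrally negative L\'evy process. The profit need not be concave, smooth or homogeneous. We prove that the implicit obstacle of the quasi-variational inequality is given by a deterministic scalar quantization problem. The value function is then obtained from a single one dimensional stopping problem, and after its first investment the firm follows a deterministic ladder of triggers and targets which solves Lloyd--Max equations. We draw three consequences. With one good and power profit, a two dimensional $(S,s)$-rule with continuous increasing boundaries is optimal whenever the value is finite. For smooth concave profits, a fixed cost of size $\eps$ causes a loss of order $\eps^{2/3}$, with an explicit constant. With two or more goods and a small fixed cost, the action region is in general not the region above a trigger surface, even in the Cobb--Douglas model.
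\end{abstract}

\noindent\textbf{A.M.S.\ Subject Classification}: 93E20, 49N25, 60G40.\\
\textbf{J.E.L.\ Subject Classification}: C61, D25, E22.

\tableofcontents

\section{Introduction}

We study an impulse control problem with several controlled coordinates, describing a firm that expands its capacity in lumps.

The firm holds a vector $K_t$ of $d$ capital goods and observes a real Markov process $Y$, called demand. At stopping times $\tau_1\le\tau_2\le\dots$ it raises its capital to levels $k_1\le k_2\le\dots$, and it can never sell. It maximizes
\[
\E\Big[\int_0^\infty e^{-\rho t}f(K_t,Y_t)\,dt-\sum_{n\ge1}e^{-\rho\tau_n}\big(c_0\cdot(k_n-k_{n-1})+c_1(Y_{\tau_n})\big)\Big],
\]
where $c_0$ is the vector of unit prices and $c_1>0$ is the fixed cost. The profit $f$ is supermodular: the goods are complements, and higher demand makes each of them more valuable.

The dynamic programming equation is a degenerate quasi-variational inequality (QVI) in $d+1$ variables, whose obstacle depends nonlocally on the unknown. Federico, Rosestolato and Tacconi \cite{FRT} solved a one dimensional problem of this kind. They pointed to an implementable description of the optimal control in higher dimension as the main challenge, and noted that it was known in dimension two only in one very special case. We give such a description for the model above.

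\paragraph*{Related literature.}
The general theory of QVIs is due to Bensoussan and Lions \cite{BL}. In several dimensions there are regularity results \cite{GW,FFR} and abstract characterizations of the value function \cite{Chr}, which do not identify the action region. The special case just mentioned is that of Bensoussan and Chevalier-Roignant \cite{BCR}, the work closest to ours. They treat one capital good and a stochastic price, and verify a two dimensional $(S,s)$-rule for a specific profit and a restrictive choice of parameters. In inventory theory, Scarf's $K$-convexity \cite{Scarf} gives thresholds for one product, also under Markov modulated demand \cite{SC}. Its extension to several products is only partial \cite{GS}. The multiproduct problem of \cite{AL} is solved through radial symmetry.

Manne \cite{Manne} and Bean, Higle and Smith \cite{BHS} reduce capacity expansion to a deterministic problem. In their basic models demand must be met, which ties investments to first passage times. In our model this cannot be presumed: D\'ecamps, Mariotti and Villeneuve \cite{DMV} showed that a firm choosing between two projects may optimally invest after a \emph{fall} in demand.

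We borrow three tools. The representation of profits through the running maximum is the basis of the theory without fixed costs \cite{BEK,RS}. The lattice arguments are those of Topkis \cite{Topkis}. From scalar quantization \cite{GN} come the Lloyd--Max conditions, the high resolution calculation of Panter and Dite, and the quadrangle inequality for cell costs; for the latter see \cite{Wu,Tian}.

\paragraph*{Contribution.}
Call \emph{ladder} a plan that installs prescribed capital levels when demand first reaches prescribed increasing levels. Ladders need not be optimal from every state. We prove that one of them is optimal \emph{from the moment the firm invests}. This determines the obstacle of the QVI without solving the QVI, and yields the value function and an optimal control (Theorems \ref{th:value} and \ref{th:control}, the main results). The number of goods is arbitrary, and indivisible goods and increasing returns are allowed. We then obtain the following.
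\begin{itemize}
\item For one good and power profit, a model of the type considered in \cite{BCR}, we construct the two dimensional $(S,s)$-rule for all parameters with finite value. It is determined by a system with a unique solution (Theorem \ref{th:power}).
\item The value is known to have infinite slope at zero fixed cost in certain one dimensional problems \cite{OUZ}. We find its exact asymptotics, for every $d$ (Theorem \ref{th:loss}).
\item For $d\ge2$ the natural guess, to invest as soon as demand exceeds a threshold depending on current capital, is in general wrong (Theorem \ref{th:gap}). The effect found in \cite{DMV} for discrete projects thus occurs with divisible capital and a strictly concave profit.
\end{itemize}
The method uses that there is one demand factor without upward jumps, and that the fixed cost is joint. It covers the linear case of \cite{FRT} (Remark \ref{rem:FRT}), but not the nonlinear state dynamics of that paper.

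\paragraph*{Contents.}
Section \ref{sec:form} states the problem. Section \ref{sec:pre} solves the deterministic problem of finding the best ladder. Section \ref{sec:DP} proves the key dynamic programming inequality. Sections \ref{sec:value} and \ref{sec:control} give the value function and the optimal control. Section \ref{sec:power} treats the power case, and Section \ref{sec:small} small fixed costs. The Appendix checks our assumption on demand.

\section{Problem formulation}\label{sec:form}

We order $\R^d$ componentwise, with lattice operations $\vee,\wedge$, and write $|k|=\sum_i|k_i|$. We set $\inf\emptyset=\infty$. Any term containing a factor $e^{-\rho\tau}$ is zero on $\{\tau=\infty\}$.

Fix $\rho>0$. Let $Y$ be a conservative Feller process on $\R$ without upward jumps, realized on the canonical space with the usual filtration $\{\cF_t\}$. We write $\E_y$ for expectation when $Y_0=y$, and
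\[
\overline Y_t=\sup_{u\le t}Y_u,\qquad T_a=\inf\{t\ge0:Y_t\ge a\}.
\]

\begin{assumption}\label{ass:Y}
There is a continuous strictly increasing $\psi:\R\to(0,\infty)$, with $\psi(\infty)=\infty$, such that $\E_y[e^{-\rho T_a}]=\psi(y)/\psi(a)$ for $y\le a$. Define the measure $\mu$ by $\mu([a,\infty))=1/(\rho\psi(a))$. There are probability measures $\nu_m$, stochastically nondecreasing in $m\in\R$, such that for all Borel $\chi\ge0$
\begin{equation}\label{eq:res}
\E_y\int_0^\infty e^{-\rho t}\chi(Y_t)\,dt=\psi(y)\int_y^\infty\Big(\int\chi\,d\nu_m\Big)\mu(dm).
\end{equation}
\end{assumption}

This holds, with explicit $\psi$ and $\nu_m$, for nondegenerate diffusions with natural boundaries and for spectrally negative L\'evy processes (Proposition \ref{prop:app}).

Capital takes values in a closed sublattice $E$ of $[0,\infty)^d$, such as $[0,\infty)^d$ or $\mathbb N^d$. Put $E_k=\{l\in E:l\ge k\}$. Given $c_0\in(0,\infty)^d$ and a Borel function $f:E\times\R\to[0,\infty)$, set
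\[
g(k,y)=f(k,y)-\rho\,c_0\cdot k,\qquad q(k,m)=\int g(k,z)\,\nu_m(dz).
\]

\begin{assumption}\label{ass:f}
\begin{enumerate}[(i)]
\item $f(k\vee l,y)+f(k\wedge l,y)\ge f(k,y)+f(l,y)$ for all $k,l,y$, and $f(l,\cdot)-f(k,\cdot)$ is nondecreasing whenever $k\le l$.
\item $q$ is finite and continuous, and $q(k,m)\le G(m)-\eta|k|$. Here $\eta>0$, and $G\ge0$ is nondecreasing with $\int_0^\infty G^r d\mu<\infty$ for some $r>1$.
\item The fixed cost is $c_1=\psi\lambda$, where $\lambda(a)=\int_a^\infty\theta\,d\mu<\infty$ for a continuous function $\theta>0$.
\end{enumerate}
\end{assumption}

A constant fixed cost corresponds to $\theta\equiv\rho c_1$. Both properties in (i) pass from $f$ to $q$, the second because $\nu_m$ is stochastically nondecreasing. Assumptions \ref{ass:Y} and \ref{ass:f} are in force throughout.

An \emph{admissible control} from $(k,y)\in E\times\R$ is a sequence $I=\{(\tau_n,k_n)\}_{n\ge1}$ with the following properties. The $\tau_n$ are stopping times, nondecreasing in $n$ and tending to $\infty$. Each $k_n$ is $E$-valued and $\cF_{\tau_n}$-measurable, with $k=k_0\le k_1\le\dots$. Finally, the cost
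\[
C(I)=\sum_{n\ge1}e^{-\rho\tau_n}\big(c_0\cdot(k_n-k_{n-1})+c_1(Y_{\tau_n})\big)
\]
is integrable. Put $\tau_0=0$ and $K_t=k_n$ for $\tau_n\le t<\tau_{n+1}$. The payoff and the value function are
\[
J(k,y;I)=\E_y\Big[\int_0^\infty e^{-\rho t}f(K_t,Y_t)\,dt-C(I)\Big],\qquad v(k,y)=\sup_I J(k,y;I).
\]
By Tonelli's theorem, $\rho\int_0^\infty e^{-\rho t}c_0\cdot K_t\,dt=c_0\cdot k+\sum_ne^{-\rho\tau_n}c_0\cdot(k_n-k_{n-1})$. Hence
\begin{equation}\label{eq:J}
J(k,y;I)=c_0\cdot k+\E_y\Big[\int_0^\infty e^{-\rho t}g(K_t,Y_t)\,dt-\sum_{n\ge1}e^{-\rho\tau_n}c_1(Y_{\tau_n})\Big].
\end{equation}
The payoff of never investing is $\hat v(k,y)=c_0\cdot k+\psi(y)\int_y^\infty q(k,\cdot)\,d\mu$.

\begin{remark}\label{rem:FRT}
In the linear case of \cite[Sec.~7]{FRT}, the reward is $x^\gamma/\gamma$ and the state is $X=KZ$, where $Z$ is a geometric Brownian motion with drift $\nu<\rho$ and $Z_0=1$. Take $Y=-\log Z$ and change measure with density process $e^{-\nu t}Z_t$. One obtains our problem with $d=1$, discount rate $\rho-\nu$, profit $e^{(1-\gamma)y}k^\gamma/\gamma$, and fixed cost proportional to $e^y$.
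\end{remark}

\section{Preliminary results}\label{sec:pre}

\subsection{The running maximum}

\begin{lemma}\label{lem:prob}
Let $y\in\R$, $k\in E$, and let $\tau$ be a stopping time.
\begin{enumerate}[(i)]
\item $\E_y[e^{-\rho\tau}\psi(Y_\tau)]\le\psi(y)$.
\item For $y\le b\le\infty$,
\[
\E_y\int_0^{T_b}e^{-\rho t}g(k,Y_t)\,dt=\psi(y)\int_y^bq(k,\cdot)\,d\mu,\qquad \E_y[e^{-\rho T_b}c_1(Y_{T_b})]=\psi(y)\lambda(b).
\]
\item If $l\in E_k$ and $q(l,y)\ge q(k,y)$, then $\E_y\int_0^\tau e^{-\rho t}\big(g(l,Y_t)-g(k,Y_t)\big)dt\ge0$.
\item Let $\hat G(y)=\psi(y)\int_y^\infty G\,d\mu$. Then $e^{-\rho t}\hat G(Y_t)$ has an integrable supremum and tends to $0$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $b>y$ the strong Markov property gives
$\psi(y)=\psi(b)\E_y[e^{-\rho T_b}]\ge\E_y[e^{-\rho\tau}\psi(Y_\tau);\tau<T_b]$. Let $b\to\infty$.

(ii) As there are no upward jumps, $Y_{T_b}=b$ on $\{T_b<\infty\}$. Apply the strong Markov property and \eqref{eq:res}.

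(iii) Since $\{\overline Y_t>a\}\subset\{T_a\le t\}\subset\{\overline Y_t\ge a\}$ and $\psi$ is continuous,
\begin{equation}\label{eq:max}
\E_y\int_0^\infty e^{-\rho t}\chi(\overline Y_t)\,dt=\psi(y)\int_y^\infty\chi\,d\mu .
\end{equation}
Let $D=q(l,\cdot)-q(k,\cdot)$, a nondecreasing function. By \eqref{eq:res}, \eqref{eq:max} and the strong Markov property,
\[
\E_y\int_\tau^\infty e^{-\rho t}\big(g(l,Y_t)-g(k,Y_t)\big)dt=\E_y\int_\tau^\infty e^{-\rho t}D\big(\sup_{\tau\le u\le t}Y_u\big)dt\le\E_y\int_\tau^\infty e^{-\rho t}D(\overline Y_t)\,dt,
\]
with equality for $\tau=0$. Subtracting, the expectation in (iii) is at least $\E_y\int_0^\tau e^{-\rho t}D(\overline Y_t)dt$. This is nonnegative because $D(\overline Y_t)\ge D(y)\ge0$.

(iv) In the same way, $e^{-\rho t}\hat G(Y_t)\le\E_y[\int_t^\infty e^{-\rho u}G(\overline Y_u)du\mid\cF_t]$. The integral over $[0,\infty)$ is in $L^r$ by Jensen's inequality and \eqref{eq:max}. Use Doob's inequality and supermartingale convergence.
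\end{proof}

\subsection{The ladder problem}

For $k\in E$, $a\in\R$ and $a\le b\le\infty$, define
\[
h_k(a,b)=\max_{l\in E_k}\int_a^bq(l,\cdot)\,d\mu,\qquad q_k^*(a)=\max_{l\in E_k}q(l,a),
\]
and put $h_k(\infty,\infty)=0$. By the \emph{average} of a function over $[a,b]$ we mean its $\mu$-average, or its value at $a$ if $a=b$. The average of $q(l,\cdot)$ is continuous and supermodular in $l$, and tends to $-\infty$ as $|l|\to\infty$. So its maximizers in $E_k$ form a nonempty compact sublattice. We denote the greatest one by $S_k(a,b)$.

\begin{lemma}\label{lem:monge}
$S_k(a,b)$ is nondecreasing in $(a,b)$, and $h_k$ is continuous on $\{a\in\R,\ a\le b\le\infty\}$. For $a\le a'\le b\le b'\le\infty$ with $a'<\infty$,
\begin{equation}\label{eq:monge}
h_k(a,b)+h_k(a',b')\ge h_k(a,b')+h_k(a',b).
\end{equation}
\end{lemma}

\begin{proof}
Write $q(l)$ for $q(l,\cdot)$. Let $(a,b)\le(a',b')$, $j=S_k(a,b)$ and $l=S_k(a',b')$. The function $q(j)-q(l\wedge j)$ is nondecreasing and has nonnegative average over $[a,b]$, hence over $[a',b']$. By supermodularity, $q(l\vee j)-q(l)$ has nonnegative average over $[a',b']$. So $l\vee j$ is a maximizer for $[a',b']$, and $j\le l$. For $a\le a_0$ the maximum defining $h_k(a,b)$ can therefore be taken over the compact set $\{l\in E_k:l\le S_k(a_0,\infty)\}$, which gives continuity.

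For \eqref{eq:monge}, let now $l=S_k(a,b')$ and $j=S_k(a',b)$. Supermodularity gives
\[
q(l\wedge j)-q(l)\ge q(j)-q(l\vee j),\qquad q(l\vee j)-q(l)\ge q(j)-q(l\wedge j).
\]
So both left-hand sides have nonnegative average over $[a',b]$. The first is nonincreasing, hence nonnegative on $[a,a']$. The second is nondecreasing, hence nonnegative on $[b,b')$. Using supermodularity again on $[a',b]$,
\[
\int_a^bq(l\wedge j)\,d\mu+\int_{a'}^{b'}q(l\vee j)\,d\mu\ge\int_a^{b'}q(l)\,d\mu+\int_{a'}^bq(j)\,d\mu.\qedhere
\]
\end{proof}

The \emph{ladder problem} is
\begin{equation}\label{eq:Phi}
\Phi_k(a)=\sup\Big\{\sum_{n\ge1}\big[h_k(a_n,a_{n+1})-\lambda(a_{n+1})\big]:\ a=a_1\le a_2\le\dots\le\infty,\ a_n\to\infty\Big\}.
\end{equation}
It is a scalar quantization problem: the half-line $[a,\infty)$ is cut into cells, each cell is served by one capital vector, and each cut is charged. We have
\begin{equation}\label{eq:bounds}
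\int_a^\infty q(k,\cdot)\,d\mu\le\Phi_k(a)\le\int_a^\infty G\,d\mu,\qquad \Phi_l\le\Phi_k\quad\text{for }l\in E_k .
\end{equation}
The gain from starting a ladder at $a$, compared with never investing, is measured by
\begin{equation}\label{eq:Gamma}
\Gamma_k(a)=\Phi_k(a)-\lambda(a)-\int_a^\infty q(k,\cdot)\,d\mu .
\end{equation}
Note that $\lambda(\infty)=\Phi_k(\infty)=\Gamma_k(\infty)=0$.

\begin{proposition}\label{prop:ladder}
$\Phi_k$ and $\Gamma_k$ are continuous on $(-\infty,\infty]$, and
\begin{equation}\label{eq:clip}
\Phi_k(a)\le\Phi_k(a')+\int_a^{a'}q_k^*\,d\mu\qquad\text{for }a\le a'.
\end{equation}
For $a\in\R$,
\begin{equation}\label{eq:bellman}
\Phi_k(a)=\max_{a\le b\le\infty}\big\{h_k(a,b)-\lambda(b)+\Phi_k(b)\big\},
\end{equation}
and every maximizer exceeds $a$. Let $N_k(a)$ be the largest maximizer, put $N_k(\infty)=\infty$, and let $S_k(a)=S_k(a,N_k(a))$. Then $N_k$ and $S_k$ are nondecreasing. The orbit $a_1=a$, $a_{n+1}=N_k(a_n)$ tends to $\infty$ and attains the supremum in \eqref{eq:Phi}.
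\end{proposition}

\begin{proof}
Take a sequence starting at $a$ and split at $a'$ the cell containing $a'$. This does not decrease the sum of the $h_k$'s. The cells to the left of $a'$ contribute at most $\int_a^{a'}q^*_k\,d\mu$, and \eqref{eq:clip} follows. Conversely, take a sequence starting at $a'<\infty$ and extend its first cell down to $a$, keeping its capital. That capital is at most $S_k(a',\infty)$, so
\[
\Phi_k(a)\ge\Phi_k(a')-\rho\,c_0\cdot S_k(a',\infty)\,\mu([a,a']).
\]
These two estimates and \eqref{eq:bounds} give continuity.

Separating the first term of \eqref{eq:Phi} gives \eqref{eq:bellman}. The maximum is attained by compactness, and not at $b=a$ because $\lambda(a)>0$. Suppose $a<a'$ and $N_k(a')<N_k(a)$. Then \eqref{eq:monge}, with $b=N_k(a')$ and $b'=N_k(a)$, shows that $N_k(a)$ is also a maximizer at $a'$, a contradiction. So $N_k$ is nondecreasing, and so is $S_k$ by Lemma \ref{lem:monge}. Along the orbit,
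\[
\Phi_k(a)=\sum_{i=1}^n\big[h_k(a_i,a_{i+1})-\lambda(a_{i+1})\big]+\Phi_k(a_{n+1}).
\]
If the orbit were bounded, the right-hand side would tend to $-\infty$. Hence $a_n\to\infty$ and $\Phi_k(a_n)\to0$.
\end{proof}

\begin{proposition}\label{prop:cons}
Let $a\in\R$ and $l=S_k(a)$.
\begin{enumerate}[(i)]
\item On $[a,\infty)$ we have $\Phi_l=\Phi_k$, $N_l=N_k$ and $S_l=S_k$.
\item $N_k(a)$ maximizes $\Gamma_l$ over $[a,\infty]$.
\item If $a$ maximizes $\Gamma_k$ over $[a,\infty]$, then $q(l,a)-q(k,a)\ge\theta(a)$. Equality holds if $a$ is a two-sided local maximum of $\Gamma_k$.
\end{enumerate}
Consequently, along an orbit $(a_n)$ of $N_k$, the capitals $k_n=S_k(a_n)$ satisfy, as long as $a_n<\infty$,
\begin{equation}\label{eq:LM}
\begin{cases}
k_n\in\operatorname{argmax}_{l\in E_k}\int_{a_n}^{a_{n+1}}q(l,\cdot)\,d\mu,&n\ge1,\\[2pt]
q(k_n,a_n)-q(k_{n-1},a_n)=\theta(a_n),&n\ge2.
\end{cases}
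\end{equation}
\end{proposition}

\begin{proof}
(i) Let $z\ge a$. The orbit of $z$ under $N_k$ uses only capitals $\ge S_k(z)\ge l$, so $\Phi_l(z)=\Phi_k(z)$. Since $h_l\le h_k$, with equality at $(z,N_k(z))$, the maximizers in \eqref{eq:bellman} for $l$ are maximizers for $k$ and include $N_k(z)$. Thus $N_l(z)=N_k(z)$. As $S_k(z)\in E_l$, also $S_l(z)=S_k(z)$.

(ii) For $z\in[a,\infty]$, (i) and \eqref{eq:bellman} give
\[
\Gamma_l(z)+\int_a^\infty q(l,\cdot)\,d\mu=\int_a^zq(l,\cdot)\,d\mu-\lambda(z)+\Phi_k(z)\le\Phi_k(a),
\]
with equality at $z=N_k(a)$.

(iii) Let $b$ be any maximizer in \eqref{eq:bellman} and $j=S_k(a,b)$. For $z<b$, on either side of $a$, the same $b$ and $j$ are available at $z$. With oriented integrals, this gives
\begin{equation}\label{eq:touch}
\Phi_k(z)-\Phi_k(a)\ge-\int_a^zq(j,\cdot)\,d\mu,\qquad
\Gamma_k(z)-\Gamma_k(a)\ge\int_a^z\big(\theta+q(k,\cdot)-q(j,\cdot)\big)d\mu .
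\end{equation}
Take $b=N_k(a)$ and let $z$ tend to $a$ from the right, respectively from both sides.

Finally, by (i) and (ii), $a_n$ is an interior maximum of $\Gamma_{k_{n-1}}$ on $[a_{n-1},\infty]$, and $S_{k_{n-1}}(a_n)=k_n$. So (iii) gives \eqref{eq:LM}.
\end{proof}

Equations \eqref{eq:LM} are the Lloyd--Max conditions of quantization theory, with a correction $\theta$ due to the charge for each cut.

\section{Dynamic programming}\label{sec:DP}

If $\mathcal G$ is the generator of $Y$, the QVI formally associated with our problem is
\[
\min\{\rho v-\mathcal Gv-f,\ v-\cM v\}=0,\qquad
\cM v(k,y)=\sup_{l\in E_k}\{v(l,y)-c_0\cdot(l-k)\}-c_1(y).
\]
The \emph{action region} is $\cA=\{v=\cM v\}$, with sections $\cA_k=\{y:(k,y)\in\cA\}$. Its complement is the \emph{continuation region}. We shall compute $\cM v$ directly.

Put $W_k=\psi\Phi_k$. By Lemma \ref{lem:prob}(ii), $c_0\cdot k+W_k(y)$ is the payoff of the best ladder started at once, if its first fixed cost is waived. Suppose instead that the firm waits until a stopping time $\tau$, pays the fixed cost, and then starts the best ladder. Its payoff is $c_0\cdot k+\Lambda_k(y;\tau)$, where
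\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda_k(y;\tau)&=\E_y\Big[\int_0^\tau e^{-\rho t}g(k,Y_t)\,dt+e^{-\rho\tau}(W_k-c_1)(Y_\tau)\Big]\\
&=\hat v(k,y)-c_0\cdot k+\E_y\big[e^{-\rho\tau}(\psi\Gamma_k)(Y_\tau)\big].
\end{split}
\end{equation}
The second line follows from the strong Markov property. The expectations exist in $[-\infty,\infty)$ by Lemma \ref{lem:prob}(iv), since \eqref{eq:bounds} gives
\begin{equation}\label{eq:Wb}
-c_0\cdot k\le W_k\le\hat G,\qquad \psi\Gamma_k\le\hat G+c_0\cdot k .
\end{equation}

The next inequality is the heart of the paper. The idea is that a firm which plans to invest after a fall in demand does at least as well by buying now the smallest capital it may need later.

\begin{theorem}\label{th:key}
$\Lambda_k(y;\tau)\le W_k(y)$ for all $k\in E$, $y\in\R$ and all stopping times $\tau$.
\end{theorem}

\begin{proof}
Fix $y$. For $j\in E$ and $x\in(-\infty,\infty]$ let
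\[
u(j,x)=\sup\big\{\Lambda_j(y;\tau):\ Y_\tau\ge x\text{ on }\{\tau<\infty\}\big\}.
\]
Let $\alpha$ be any maximizer of $\Gamma_j$ over $[x,\infty]$. We prove three facts.

\emph{(a) $u(j,x)=u(j,\alpha)$.} The inequality $\ge$ is clear. Given $\tau$ as in the definition of $u(j,x)$, let $\tau'=\inf\{t\ge\tau:Y_t\ge\alpha\}$. On $\{\tau<\infty,\ Y_\tau<\alpha\}$,
\[
\E_y\big[e^{-\rho\tau'}(\psi\Gamma_j)(Y_{\tau'})\mid\cF_\tau\big]=e^{-\rho\tau}\psi(Y_\tau)\Gamma_j(\alpha)\ge e^{-\rho\tau}(\psi\Gamma_j)(Y_\tau).
\]
Elsewhere $\tau'=\tau$. So $\Lambda_j(y;\tau')\ge\Lambda_j(y;\tau)$.

\emph{(b) If $\alpha\ge y$, then $u(j,x)\le W_j(y)$.} We have $\Gamma_j(\alpha)\ge\Gamma_j(\infty)=0$. By \eqref{eq:Lambda}, Lemma \ref{lem:prob}(i) and \eqref{eq:bellman},
\[
\frac{u(j,x)}{\psi(y)}\le\int_y^\infty q(j,\cdot)\,d\mu+\Gamma_j(\alpha)=\int_y^\alpha q(j,\cdot)\,d\mu-\lambda(\alpha)+\Phi_j(\alpha)\le\Phi_j(y).
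\]

\emph{(c) If $\alpha<y$ and $l=S_j(\alpha)$, then $u(j,\alpha)\le u(l,\alpha)$.} By Proposition \ref{prop:cons}(iii), $q(l,\cdot)-q(j,\cdot)$ is positive at $\alpha$, hence at $y$. By Lemma \ref{lem:prob}(iii), replacing $j$ by $l$ does not decrease the expected integral in the first line of \eqref{eq:Lambda}. If $Y_\tau\ge\alpha$, it leaves the terminal term unchanged, by Proposition \ref{prop:cons}(i).

Now let $x\in\R$, and let $a_1$ maximize $\Gamma_k$ over $[x,\infty]$. Put $a_0=x$, $k_0=k$, and, for $n\ge1$ with $a_n<\infty$, $a_{n+1}=N_k(a_n)$ and $k_n=S_k(a_n)$. By Proposition \ref{prop:cons}(i)--(ii), $a_{n+1}$ maximizes $\Gamma_{k_n}$ over $[a_n,\infty]$, and $k_{n+1}=S_{k_n}(a_{n+1})$ if $a_{n+1}<\infty$. Since $a_n\to\infty$, there is a first $n\ge0$ with $a_{n+1}\ge y$. Applying (a) and (c) $n$ times, and then (b) and \eqref{eq:bounds}, we get
\[
u(k,x)=u(k_0,a_0)\le u(k_1,a_1)\le\dots\le u(k_n,a_n)\le W_{k_n}(y)\le W_k(y).
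\]

For an arbitrary $\tau$, let $\tau^x=\tau$ on $\{\tau<\infty,\ Y_\tau\ge x,\ \Gamma_k(Y_\tau)>0\}$ and $\tau^x=\infty$ elsewhere. By \eqref{eq:Lambda} and monotone convergence, $\Lambda_k(y;\tau)\le\lim_{x\to-\infty}\Lambda_k(y;\tau^x)\le W_k(y)$.
\end{proof}

\section{Explicit expression of the value function}\label{sec:value}

Consider the one dimensional stopping problem with known reward
\begin{equation}\label{eq:U}
U_k(y)=\sup_\tau\E_y\big[e^{-\rho\tau}(\psi\Gamma_k)(Y_\tau)\big].
\end{equation}
We use a standard fact on Feller processes (\cite[Ch.~3]{Shi}, \cite[Sec.~2.2]{PS}). Let $R\ge0$ be continuous, and suppose that $e^{-\rho t}R(Y_t)$ has an integrable supremum and tends to $0$. Then the value of stopping with reward $R$ is lower semicontinuous, and the first entrance into the set where it equals $R$ is optimal.

By \eqref{eq:Wb} and Lemma \ref{lem:prob}(iv), this applies to $R=(\psi\Gamma_k)^+$, whose value is $U_k$ because $\tau=\infty$ is allowed. It follows that $\{U_k=\psi\Gamma_k\}$ is closed and that
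\begin{equation}\label{eq:tau}
\tau^*=\inf\{t\ge0:U_k(Y_t)=(\psi\Gamma_k)(Y_t)\}
\end{equation}
is optimal in \eqref{eq:U}. Indeed, $\tau^*$ differs from the optimal time for $R$ only where the latter collects zero, and $\tau^*$ always collects a nonnegative reward.

\begin{lemma}\label{lem:attain}
Let $\tau_1$ be a stopping time with $\Gamma_k(Y_{\tau_1})\ge0$ on $\{\tau_1<\infty\}$. Put $a_1=Y_{\tau_1}$, with $a_1=\infty$ if $\tau_1=\infty$, and
\begin{equation}\label{eq:control}
k_n=S_k(a_n),\qquad a_{n+1}=N_k(a_n),\qquad\tau_{n+1}=\inf\{t\ge\tau_n:Y_t\ge a_{n+1}\},
\end{equation}
with $k_n=k_{n-1}$ if $a_n=\infty$. This control is admissible, and its payoff is $c_0\cdot k+\Lambda_k(y;\tau_1)$.
\end{lemma}

\begin{proof}
The maps $N_k$ and $S_k$ are monotone, hence Borel, and $k\le k_1\le k_2\le\dots$. Since $a_n\to\infty$, we have $\tau_n\to\infty$. On $\{\tau_1<\infty\}$, Proposition \ref{prop:ladder} and $\Gamma_k(a_1)\ge0$ give
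\[
\sum_{n\ge1}\Big[\int_{a_n}^{a_{n+1}}q(k_n,\cdot)\,d\mu-\lambda(a_n)\Big]=\Phi_k(a_1)-\lambda(a_1)\ge\int_{a_1}^\infty q(k,\cdot)\,d\mu .
\]
By Assumption \ref{ass:f}(ii), it follows that
\[
\psi(a_1)\sum_{n\ge1}\big[\lambda(a_n)+\eta|k_n|\,\mu([a_n,a_{n+1}))\big]\le\hat G(a_1)+c_0\cdot k .
\]
Condition on $\cF_{\tau_1}$ and use Lemma \ref{lem:prob}(ii), (iv). The second display shows that $C(I)$ is integrable. The first, with \eqref{eq:J}, gives the payoff.
\end{proof}

\begin{theorem}\label{th:value}
Let $\Gamma_k$ be defined by the deterministic problem \eqref{eq:Phi} through \eqref{eq:Gamma}. For every $(k,y)\in E\times\R$,
\[
\cM v(k,y)=\hat v(k,y)+\psi(y)\Gamma_k(y),\qquad
v(k,y)=\hat v(k,y)+\sup_\tau\E_y\big[e^{-\rho\tau}(\psi\Gamma_k)(Y_\tau)\big].
\]
The supremum defining $\cM v(k,y)$ is attained at $S_k(y)$, and $\cA_k=\{U_k=\psi\Gamma_k\}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:attain} with $\tau_1=\tau^*$ gives $v\ge\hat v+U_k$.

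For the converse, note first that $(l,z)\mapsto W_l(z)$ is Borel. Indeed, it is continuous in $z$, each $h_l(a,b)$ is upper semicontinuous in $l$, and \eqref{eq:Phi} can be restricted to sequences with finitely many cuts, all rational. Let $I$ be admissible and put $w_n=\E_y[e^{-\rho\tau_n}W_{k_n}(Y_{\tau_n})]$. By \eqref{eq:Wb} and admissibility, $w_n$ is finite and
\[
w_n\ge-\E_y\int_{\tau_n}^\infty\rho e^{-\rho t}c_0\cdot K_t\,dt\longrightarrow0 .
\]
Conditionally on $\cF_{\tau_n}$, the capital $k_n$ is fixed and $\tau_{n+1}-\tau_n$ is a stopping time of the shifted process. So Theorem \ref{th:key} and $W_{k_{n+1}}\le W_{k_n}$ give, for $n\ge1$,
\[
\E_y\Big[\int_{\tau_n}^{\tau_{n+1}}e^{-\rho t}g(k_n,Y_t)\,dt-e^{-\rho\tau_{n+1}}c_1(Y_{\tau_{n+1}})\Big]\le w_n-w_{n+1}.
\]
For $n=0$ the left-hand side is at most $\Lambda_k(y;\tau_1)-w_1$. We may sum over $n$, because the negative parts have an integrable sum. By \eqref{eq:J} and \eqref{eq:Lambda},
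\[
J(k,y;I)\le c_0\cdot k+\Lambda_k(y;\tau_1)\le\hat v(k,y)+U_k(y).
\]
This proves the formula for $v$. Together with Theorem \ref{th:key}, it gives
\[
v(l,y)-c_0\cdot l=\sup_\tau\Lambda_l(y;\tau)\le W_l(y)\le W_k(y),\qquad l\in E_k .
\]
For $l=S_k(y)$ and $\tau=T_{N_k(y)}$ we have $\Lambda_l(y;\tau)=W_k(y)$, by Lemma \ref{lem:prob}(ii), Proposition \ref{prop:cons}(i) and \eqref{eq:bellman}. Hence $\cM v=c_0\cdot k+W_k-c_1=\hat v+\psi\Gamma_k$.
\end{proof}

\begin{remark}\label{rem:explicit}
Suppose that $\alpha$ maximizes $\Gamma_k$ over $(-\infty,\infty]$. By \eqref{eq:clip}, such a point exists if $q_k^*-q(k,\cdot)\le\theta$ near $-\infty$, that is, if investing does not pay at very low demand. By Lemma \ref{lem:prob}(i), $T_\alpha$ is optimal in \eqref{eq:U} for $y\le\alpha$, so
\[
v(k,y)=\hat v(k,y)+\Gamma_k(\alpha)\psi(y),\qquad y\le\alpha,
\]
and $\alpha\in\cA_k$ if it is finite. For a diffusion, $U_k$ is explicit at every $y$. If $\varphi$ is the decreasing fundamental solution, $U_k/\varphi$ is the least nonnegative concave majorant of $\psi\Gamma_k/\varphi$ as a function of $\psi/\varphi$ \cite{DK}.
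\end{remark}

\section{Optimal control}\label{sec:control}

The optimal rule has two phases. The firm first waits until demand enters $\cA_k$. From then on it climbs a ladder, whose triggers and targets are all fixed at the time of the first investment.

\begin{theorem}[Optimal control]\label{th:control}
Let $(k,y)\in E\times\R$, $\tau_1=\inf\{t\ge0:Y_t\in\cA_k\}$ and $a_1=Y_{\tau_1}$. With the conventions of Lemma \ref{lem:attain}, the control
\[
k_n=S_k(a_n),\qquad a_{n+1}=N_k(a_n),\qquad\tau_{n+1}=\inf\{t\ge\tau_n:Y_t\ge a_{n+1}\}
\]
is admissible and optimal among all admissible controls. Its triggers $a_n$ and targets $k_n$ solve \eqref{eq:LM}. If $\alpha$ is as in Remark \ref{rem:explicit} and $y\le\alpha$, one may take $\tau_1=T_\alpha$; the optimal capital $K_t$ is then a deterministic nondecreasing step function of $\overline Y_t$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:value}, $\tau_1$ is the time \eqref{eq:tau}. By Lemma \ref{lem:attain} the control is admissible, with payoff $\hat v+U_k=v$. Equations \eqref{eq:LM} hold by Proposition \ref{prop:cons}. For the last claim apply Lemma \ref{lem:attain} to $T_\alpha$.
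\end{proof}

\begin{remark}
On a grid of $n$ demand levels, \eqref{eq:Phi} is a longest path problem in an acyclic graph with $O(n^2)$ arcs. Each arc requires one static maximization over $E_k$. No grid in the $d$ capital variables is needed.
\end{remark}

\section{The power case with one good}\label{sec:power}

In this section $E=[0,\infty)$, $c_1>0$ is constant, and $f(k,y)=e^yk^\gamma$ with $0<\gamma<1$. The process $Y$ is a spectrally negative L\'evy process, so that the price $e^Y$ may be a geometric Brownian motion. By Proposition \ref{prop:app}, for some $\beta>0$ and $A\in(0,1]$,
\[
\psi(y)=e^{\beta y},\qquad\mu(dm)=\frac\beta\rho e^{-\beta m}dm,\qquad q(k,m)=Ae^mk^\gamma-\rho c_0k .
\]
With $p=1/(1-\gamma)$ we have the scaling $q(e^{px}k,m+x)=e^{px}q(k,m)$. Thus $h_0(n,n+1)=e^{(p-\beta)n}h_0(0,1)$. If $\beta\le p$, long finite ladders with integer triggers show that $v=\infty$. We therefore assume $\beta>p$. Then Assumption \ref{ass:f} holds, with $G$ a multiple of $e^{pm}$, and for $a<b$
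\[
S_0(a,b)=\Big(\frac{\gamma A\beta}{\rho c_0(\beta-1)}\cdot\frac{e^{(1-\beta)a}-e^{(1-\beta)b}}{e^{-\beta a}-e^{-\beta b}}\Big)^p .
\]
Write $N(a)=N_0(a)$, $S(a)=S_0(a)$, and let $k^*(a)=S_0(a,a)$ be the maximizer of $q(\cdot,a)$.

\begin{theorem}\label{th:power}
\begin{enumerate}[(i)]
\item $S$ is an increasing homeomorphism from $\R$ onto $(0,\infty)$. There are $y_0\in\R$ and an increasing homeomorphism $s:[y_0,\infty)\to[0,\infty)$, with $s<S$ and $S=s\circ N$, such that
\[
\cA=\{(k,y):y\ge y_0,\ k\le s(y)\}.
\]
On $\cA$ the optimal target is $S(y)$. Off $\cA$ we have $v(k,y)=\hat v(k,y)+\Gamma_k(s^{-1}(k))\,e^{\beta y}$.
\item For each $a\in\R$ there is exactly one real sequence $a=a_1<a_2<\dots$ such that
\begin{equation}\label{eq:system}
q\big(S_0(a_n,a_{n+1}),a_n\big)-q\big(S_0(a_{n-1},a_n),a_n\big)=\rho c_1,\qquad n\ge2 .
\end{equation}
It is the orbit of $a$ under $N$. In particular $S(a)=s(a_2)=S_0(a,a_2)$.
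\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: concavity.} Use the variables $t=e^{-(\beta-p)a}$ and $t'=e^{-(\beta-p)b}$. By scaling, $h_0(a,b)=t\,\omega(t'/t)$ with $\omega$ continuous on $[0,1]$. With $C=\beta/(\rho(\beta-p))$, the envelope theorem gives, for $a<b<\infty$,
\begin{equation}\label{eq:env}
\partial_th_0=Ce^{-pa}q(S_0(a,b),a),\qquad\partial_{t'}h_0=\omega'(t'/t)=-Ce^{-pb}q(S_0(a,b),b).
\end{equation}
Fix $b$ and increase $a$. Then $t'/t$ increases, and $S_0(a,b)$ increases while staying below $k^*(b)$. So $\omega'$ is decreasing, and $h_0$ is jointly concave in $(t,t')$. Moreover $\lambda(a)=c_1t^{\beta/(\beta-p)}$ is strictly convex in $t$. Hence the sum in \eqref{eq:Phi} is concave in $(t_n)_{n\ge1}$, and strictly concave in $(t_n)_{n\ge2}$ where it is finite. It follows that $\Phi_0$ is concave in $t$, and that \eqref{eq:Phi} and \eqref{eq:bellman} have unique maximizers.

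\emph{Step 2: the boundaries.} By uniqueness, $N:\R\to(-\infty,\infty]$ is continuous. So $S$ is continuous, and it is strictly increasing by the formula for $S_0(a,b)$. It is onto $(0,\infty)$ because
\[
e^{pa}k^*(0)=k^*(a)<S(a)\le e^{pa}S_0(0,\infty).
\]
By \eqref{eq:touch}, the concave function $t\mapsto\Phi_0$ is touched from below at every point by a $C^1$ function. So it is differentiable, with the derivative of that function. Therefore
\[
\Phi_0(a)-\lambda(a)=\int_a^\infty Q\,d\mu,\qquad Q(a):=q(S(a),a)-\rho c_1 .
\]
The $t$-derivative of the strictly concave function $\Phi_0-\lambda$ is $Ce^{-pa}Q(a)$. Thus $e^{-pa}Q(a)$ is strictly increasing in $a$. Clearly $Q<0$ near $-\infty$. Also $Q>0$ somewhere, because $\Phi_0-\lambda\ge t\omega(0)-c_1t^{\beta/(\beta-p)}>0$ for small $t$. Let $y_0$ be the zero of $Q$. For $a\ge y_0$ define $s(a)\in[0,k^*(a))$ by $q(s(a),a)=Q(a)$. By scaling, $e^{-pa}s(a)$ is continuous and strictly increasing, and it vanishes at $y_0$. So $s$ is an increasing homeomorphism onto $[0,\infty)$.

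\emph{Step 3: the action region.} Fix $k\ge0$. Let $\alpha=s^{-1}(k)$ and $\alpha'=S^{-1}(k)<\alpha$, with $\alpha'=-\infty$ if $k=0$. For $a\ge\alpha'$, Proposition \ref{prop:cons}(i) gives $\Phi_k(a)=\Phi_0(a)$ and $S_k(a)=S(a)$. Hence
\[
\Gamma_k(a)=\int_a^\infty D\,d\mu\quad(a\ge\alpha'),\qquad D:=Q-q(k,\cdot).
\]
We examine three ranges of $a$.
\begin{itemize}
\item For $a>\alpha$, $D(a)=\int_k^{s(a)}\partial_lq(l,a)\,dl$ is positive and increasing.
\item For $\alpha'<a<\alpha$, $D(a)<0$. Indeed, the concave function $q(\cdot,a)$ exceeds $Q(a)$ on $(s(a),S(a)]$ if $a\ge y_0$, and on $[0,S(a)]$ if $a<y_0$. In both cases $k$ lies in this interval.
\item For $a<\alpha'$, $\Gamma_k(a)<\Gamma_k(\alpha')$ by \eqref{eq:clip}, because $q^*_k=q(k,\cdot)$ on $(-\infty,\alpha']$.
\end{itemize}
So $\alpha$ is the unique maximizer of $\Gamma_k$. The reward of $T_\alpha$ in \eqref{eq:U} is, by \eqref{eq:max},
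\[
V(y):=\psi(y)\Gamma_k(y\vee\alpha)=\E_y\int_0^\infty e^{-\rho t}(D\mathbf 1_{[\alpha,\infty)})(\overline Y_t)\,dt .
\]
The function $D\mathbf 1_{[\alpha,\infty)}$ is nonnegative and nondecreasing. As in Lemma \ref{lem:prob}(iii), this gives $\E_y[e^{-\rho\tau}V(Y_\tau)]\le V(y)$ for every $\tau$. Moreover $V\ge\psi\Gamma_k$, with equality exactly on $[\alpha,\infty)$. Hence $U_k=V$ and $\cA_k=[\alpha,\infty)$. Finally, Proposition \ref{prop:cons}(ii) gives $N(a)=s^{-1}(S(a))<\infty$. This proves (i).

\emph{Step 4: the system.} The orbit of $a$ is real and solves \eqref{eq:system}, by \eqref{eq:LM}. Conversely, let $(a_n)$ solve \eqref{eq:system}. Then $a_n\to\infty$, since otherwise the left-hand side of \eqref{eq:system} would tend to $0$. The sum of the first $n$ terms in \eqref{eq:Phi} is concave in $(t_2,\dots,t_{n+1})$. By \eqref{eq:env} and \eqref{eq:system}, at the given sequence its derivatives in $t_2,\dots,t_n$ vanish, and its derivative in $t_{n+1}$ equals
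\[
-Ce^{-pa_{n+1}}q\big(S_0(a_{n+1},a_{n+2}),a_{n+1}\big).
\]
By scaling, this is bounded in $n$. So the $n$-th partial sum of any competing sequence $(\tilde t_i)$ exceeds ours by at most a constant times $|\tilde t_{n+1}-t_{n+1}|$, which tends to $0$. Thus $(a_n)$ is the unique maximizer of \eqref{eq:Phi}.
\end{proof}

\section{Impact of the fixed cost}\label{sec:small}

We return to general $d$, with $E=[0,\infty)^d$, and fix $k\in(0,\infty)^d$. We replace $c_1,\lambda,\theta$ by $\eps c_1,\eps\lambda,\eps\theta$ and mark the resulting objects with a superscript $\eps$. The admissible controls do not depend on $\eps>0$. So $v^0=\lim_{\eps\downarrow0}v^\eps$ is the value with the fixed cost removed. Put $k^*(m)=S_k(m,m)$ and $q^*=q^*_k$.

\begin{assumption}\label{ass:smooth}
The measure $\mu$ has a continuous positive density $\mu'$. On $E_k\times\R$ the function $q(l,m)$ is $C^2$, $D^2_lq$ is negative definite, and $\partial_{l_i}\partial_mq>0$ for all $i$. Moreover,
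\[
\sum_{j\ge0}(B_j+\lambda(j))<\infty,\qquad B_j:=L_j\,\mu([j,j+1])\,|k^*(j+1)-k^*(j)|,
\]
where $L_j$ is the maximum of $\partial_{l_i}\partial_mq(l,m)$ over all $i$, $k^*(j)\le l\le k^*(j+1)$ and $j\le m\le j+1$.
\end{assumption}

This assumption is in force in the rest of the section. The map $k^*$ is continuous and nondecreasing. So there are $m_i\in[-\infty,\infty]$ such that $k_i^*(m)>k_i$ if and only if $m>m_i$. We call $m_i$ the \emph{activation level} of good $i$. Let $H=-D_l^2q$ and $w=\partial_m\nabla_lq$, both evaluated at $(k^*(m),m)$, and define
\begin{equation}\label{eq:kappa}
\kappa(m)=\max\{2x\cdot w-x\cdot Hx:\ x\in\R^d,\ x_i=0\text{ whenever }m\le m_i\}.
\end{equation}
A compact interval is \emph{regular} if its interior contains no activation level. The distortion of a cell is
\[
\delta(a,b)=\int_a^bq^*d\mu-h_k(a,b)\ge0 .
\]
It is superadditive, and
\begin{equation}\label{eq:Delta}
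\Delta^\eps(a):=\int_a^\infty q^*d\mu-\Phi^\eps_k(a)=\min_{(a_n)}\sum_{n\ge1}\big[\delta(a_n,a_{n+1})+\eps\lambda(a_{n+1})\big].
\end{equation}

\begin{lemma}\label{lem:local}
The function $\kappa$ is uniformly continuous on the interior of each regular interval, it is positive for $m>\min_im_i$, and $\kappa(m_i+)>\kappa(m_i-)$ at every finite $m_i$. Let $[a,b]$ have midpoint $c$ and lie in a fixed regular interval. Then, uniformly as $b-a\to0$,
\begin{align}
q^*(m)-q(S_k(a,b),m)&=\tfrac12\kappa(c)(m-c)^2+o((b-a)^2),\qquad m\in[a,b],\label{eq:E1}\\
\delta(a,b)&=\tfrac1{24}\kappa(c)\mu'(c)(b-a)^3+o((b-a)^3).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Inside a regular interval the set $F=\{i:m>m_i\}$ is constant. On the closed interval, $k_i^*=k_i$ for $i\notin F$ and $\partial_{l_i}q(k^*(m),m)=0$ for $i\in F$. By the implicit function theorem $k^*$ is $C^1$ there. Its derivative $\dot k^*$ is the maximizer in \eqref{eq:kappa}, and $\kappa=\dot k^*\cdot H\dot k^*$. As $w$ has positive entries, $\kappa>0$ when $F\ne\emptyset$.

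Let $x=\dot k^*(m_i-)$. Then $x\ge0$ and $x_i=0$, while $H_{ij}\le0$ for $j\ne i$ by supermodularity. So $w_i-(Hx)_i\ge w_i>0$, and freeing the coordinate $i$ strictly increases the maximum in \eqref{eq:kappa}.

Put $\ell=b-a$ and $\|x\|^2=x\cdot H(c)x$. For $k^*(a)\le l\le k^*(b)$ and $m\in[a,b]$, the vector $l-k^*(m)$ is $O(\ell)$ and supported in $F$. Taylor's formula gives
\[
q^*(m)-q(l,m)=\tfrac12\|l-k^*(c)-(m-c)\dot k^*(c)\|^2+o(\ell^2).
\]
The $\mu$-integral of this over $[a,b]$ is $\mu'(c)\big[\frac\ell2\|l-k^*(c)\|^2+\frac1{24}\kappa(c)\ell^3\big]+o(\ell^3)$. The minimizer $S_k(a,b)$ lies between $k^*(a)$ and $k^*(b)$ by Lemma \ref{lem:monge}. Hence it equals $k^*(c)+o(\ell)$, and both expansions follow.
\end{proof}

\subsection{The loss of value}

\begin{theorem}\label{th:loss}
For every $y\in\R$,
\[
\lim_{\eps\downarrow0}\frac{v^0(k,y)-v^\eps(k,y)}{\eps^{2/3}}=\Big(\frac9{32}\Big)^{1/3}\psi(y)\int_y^\infty\big(\lambda^2\kappa\mu'\big)^{1/3}dm<\infty .
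\]
\end{theorem}

\begin{proof}
By Theorems \ref{th:key} and \ref{th:value}, $W_k^\eps-\eps c_1\le v^\eps(k,\cdot)-c_0\cdot k\le W_k^\eps$. So it suffices to show that $\eps^{-2/3}\Delta^\eps(y)$ tends to $(9/32)^{1/3}\int_y^\infty(\lambda^2\kappa\mu')^{1/3}dm$, and that this is finite.

Fix an integer $j_0>y\vee0$. Cut $[y,j_0]$ into finitely many short regular intervals, independent of $\eps$. Consider one of them, of length $\ell$. By \eqref{eq:E2}, there are constants $0\le\xi_-\le\xi_+$ and $0<\lambda_-\le\lambda_+$ such that, on this interval,
\[
\xi_-\le\frac{24\,\delta(a,b)}{(b-a)^3}\le\xi_+,\qquad\lambda_-\le\lambda\le\lambda_+ .
\]
As the mesh tends to $0$, $\xi_\pm$ and $\lambda_\pm$ can be taken uniformly close to $\kappa\mu'$ and $\lambda$. We use the identity
\[
\inf_{n>0}\Big\{\frac{\xi\ell^3}{24n^2}+\eps\lambda n\Big\}=\Big(\frac9{32}\Big)^{1/3}\eps^{2/3}(\lambda^2\xi)^{1/3}\ell .
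\]
Suppose a sequence in \eqref{eq:Delta} cuts the interval into $n$ pieces. By convexity, these pieces and the interior cuts cost at least $\xi_-\ell^3/(24n^2)+\eps\lambda_-(n-1)$. By superadditivity these costs can be added over the intervals. Let $\eps\to0$, then let the mesh tend to $0$, and then $j_0\to\infty$. This gives the lower bound.

For the upper bound, cut each interval into $n$ equal cells, with $n$ the best integer for $\xi_+,\lambda_+$. This achieves the infimum above up to $O(\eps)$. It remains to treat $[j_0,\infty)$. Let $j\ge j_0$ and $a\le m\le b$ in $[j,j+1]$. Since $q(k^*(m),a)\le q(k^*(a),a)$,
\[
q^*(m)-q(k^*(a),m)\le L_j\,|k^*(b)-k^*(a)|\,(b-a).
\]
Cut $[j,j+1]$ into at most $2n$ cells, each of length at most $1/n$ and of mass at most $\mu([j,j+1])/n$. As $k^*$ is monotone, the total cost of these cells is at most $B_j/n^2+2n\eps\lambda(j)$. For $\eps\le1$ and $n=1\vee\lceil(B_j/(\eps\lambda(j)))^{1/3}\rceil$, this is at most $5\eps^{2/3}(B_j+\lambda(j))$. The sum of $B_j+\lambda(j)$ over $j\ge j_0$ is finite and tends to $0$ as $j_0\to\infty$. This gives the upper bound and the finiteness of the limit.
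\end{proof}

\begin{remark}
Consider the linear case of \cite{FRT}, transformed as in Remark \ref{rem:FRT}, so that $\psi(y)=e^{\beta y}$. Let $s_0$ be the investment boundary without fixed cost. For an initial state below $s_0$, Theorem \ref{th:loss} says that the loss due to a small fixed cost $c_1$ is asymptotic to
\[
\frac1{\beta-1}\Big(\frac{9\beta(1-\gamma)c_0s_0}{32}\Big)^{1/3}c_1^{2/3}.
\]
The data of \cite[Table~2]{FRT} give $\beta=2$, $\gamma=1/2$, $c_0=1$ and $s_0=41.62$, hence $2.27\,c_1^{2/3}$. At $c_1=0.01$ this is $0.105$, against a tabulated loss of $0.111$. This accounts for the slow convergence observed there.
\end{remark}

\subsection{The shape of the action region}

In Theorem \ref{th:power} every section $\cA_k$ is a half-line $[\alpha,\infty)$. For small fixed costs this fails once two goods are activated at different levels.

\begin{theorem}\label{th:gap}
Let $Y$ be a diffusion as in Proposition \ref{prop:app}(i). Suppose that the activation levels are finite and not all equal. Then, for every sufficiently small $\eps>0$, there are $\alpha<z$ such that $\alpha\in\cA_k^\eps$ and $z\notin\cA^\eps_k$. That is, the firm invests at demand $\alpha$, but strictly prefers to wait at the higher demand $z$.
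\end{theorem}

\begin{proof}
Let $\underline m=\min_im_i$ and $\overline m=\max_im_i$, fix $x_0\in(\underline m,\overline m)$, and write $N=N_k^\eps$.

\emph{Step 1: a point of $\cA^\eps_k$ below $x_0$.} We have $\Gamma_k^\eps=\Gamma^0-\Delta^\eps-\eps\lambda$, where $\Gamma^0(a)=\int_a^\infty(q^*-q(k,\cdot))\,d\mu$. The function $\Gamma^0$ is constant up to $\underline m$ and strictly decreasing afterwards. By \eqref{eq:clip}, $\Delta^\eps$ is nonincreasing, and $\Delta^\eps(\underline m)\to0$ by the proof of Theorem \ref{th:loss}. So $\Gamma_k^\eps$ has a global maximizer $\alpha\ge\underline m$, which tends to $\underline m$ as $\eps\to0$. It belongs to $\cA_k^\eps$ by Remark \ref{rem:explicit}.

\emph{Step 2: $N$ is discontinuous on $[x_0,\overline m]$.} For $\zeta>0$, the function $a\mapsto\delta(a,a+\zeta)$ is continuous and positive on $[x_0,\overline m+1]$. On this interval $\delta(a,N(a))\le\Delta^\eps(\underline m)\to0$. Hence $N(a)-a\to0$ uniformly there.

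Suppose that $N$ is continuous on $[x_0,\overline m]$ along a sequence $\eps\to0$. By the intermediate value theorem, $N$ has an orbit $(a_n)$ with $a_0=\overline m$ that extends backwards for a number of steps tending to infinity. Every forward part of it is optimal in \eqref{eq:Delta}. For fixed $n$, the cell $[a_n,a_{n+1}]$ shrinks to $\overline m$ and lies on one side of it. Halving this cell cannot lower the cost, so \eqref{eq:E2} gives $a_{n+1}-a_n=O(\eps^{1/3})$. Along a subsequence,
\[
\eps^{-1/3}(a_{n+1}-a_n)\to\ell_n\qquad\text{for every }n\in\mathbb Z .
\]
Put $\kappa_\pm=\kappa(\overline m\pm)$, so that $0<\kappa_-<\kappa_+$. By \eqref{eq:LM}, the losses \eqref{eq:E1} of two adjacent cells differ by $O(\eps)$ at their common endpoint. Hence $\ell_n$ has one value $\ell_-$ for all $n<0$ and one value $\ell_+$ for all $n\ge0$, and
\begin{equation}\label{eq:sq}
\kappa_-\ell_-^2=\kappa_+\ell_+^2 .
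\end{equation}
Next replace $n$ consecutive cells on one side of $\overline m$ by $n'$ equal cells. This cannot lower the cost either. Divide by $n\eps$ and pass to the limit using \eqref{eq:E2}. We find that
\[
x\longmapsto\frac{\kappa_\pm\mu'(\overline m)\ell_\pm^3}{24x^2}+\lambda(\overline m)\,x
\]
is minimal at $x=1$ among all positive rationals $x=n'/n$. Therefore
\[
\kappa_-\ell_-^3=\kappa_+\ell_+^3=12\lambda(\overline m)/\mu'(\overline m)>0 .
\]
With \eqref{eq:sq} this forces $\ell_-=\ell_+$ and then $\kappa_-=\kappa_+$, a contradiction.

\emph{Step 3: a discontinuity point $z\in[x_0,\overline m]$ is not in $\cA_k^\eps$.} Limits of maximizers in \eqref{eq:bellman} are maximizers. So there are two finite maximizers $b^-<b^+$ at $z$. Let $l^\pm=S_k(z,b^\pm)$, so that $l^-\le l^+$. If $m_i=\underline m$, then $l_i^\pm\ge k_i^*(z)>k_i$, whence
\[
\int_z^{b^\pm}\partial_{l_i}q(l^\pm,\cdot)\,d\mu=0 .
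\]
The integrands are strictly increasing, so $l^-\ne l^+$. Then $q(l^+,\cdot)-q(l^-,\cdot)$ is strictly increasing and has nonpositive average over $[z,b^-]$. It is therefore negative at $z$. By \eqref{eq:touch}, there are numbers $d_-\ne d_+$ with
\[
\Gamma_k^\eps(z+x)-\Gamma_k^\eps(z)\ge\max(d_-x,d_+x)+o(|x|).
\]
As in \cite{DMV}, it is not optimal to stop at such a kink. Let $\sigma$ be the exit time from $(z-\zeta,z+\zeta)$. The two weights $\E_z[e^{-\rho\sigma}\psi(Y_\sigma);Y_\sigma=z\pm\zeta]/\psi(z)$ add up to $1$. They tend to $1/2$ as $\zeta\to0$, because the scale function is $C^1$ with positive derivative. Hence
\[
\frac{U_k^\eps(z)}{\psi(z)}\ge\Gamma_k^\eps(z)+\tfrac12|d_+-d_-|\,\zeta+o(\zeta),
\]
and $z\notin\cA_k^\eps$ by Theorem \ref{th:value}.
\end{proof}

\begin{remark}
Take the Cobb--Douglas profit $f(k,y)=e^y\prod_ik_i^{\gamma_i}$, with $\gamma_i>0$ and $\sum_i\gamma_i<1$, and a constant fixed cost. Let $Y$ be a Brownian motion with drift such that $\beta>p:=1/(1-\sum_i\gamma_i)$. By scaling $B_j=O(e^{(p-\beta)j})$, and all our assumptions hold. The activation levels are finite. If they all equal $m$, then $\nabla_lq(k,m)=0$, so $c_{0,i}k_i/\gamma_i$ does not depend on $i$. For $d\ge2$, Theorem \ref{th:gap} thus applies to every $k\in(0,\infty)^d$ outside a single ray.
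\end{remark}

\appendix
\section{Appendix}

\begin{proposition}\label{prop:app}
Assumption \ref{ass:Y} holds in the following cases.
\begin{enumerate}[(i)]
\item $Y$ is an It\^o diffusion on $\R$ with continuous coefficients, positive volatility and natural boundaries. Here $\psi$ is the increasing fundamental solution of $\mathcal G\psi=\rho\psi$. If $\mathsf m$ is the speed measure, $\nu_m$ is the probability proportional to $\psi(z)\mathbf 1_{\{z\le m\}}\mathsf m(dz)$.
\item $Y$ is a spectrally negative L\'evy process whose paths are not nonincreasing. Here $\psi(y)=e^{\beta y}$, where $\beta>0$ solves $\log\E_0[e^{\beta Y_1}]=\rho$. The measure $\nu_m$ is the law of $m+Y_{\mathbf e}-\overline Y_{\mathbf e}$, where $\mathbf e$ is an independent exponential time of rate $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The formula for $\E_y[e^{-\rho T_a}]$ and the property $\psi(\infty)=\infty$ are classical \cite[Ch.~II]{BS}. So is the following formula for the left-hand side $u(y)$ of \eqref{eq:res}, when $\chi$ is bounded:
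\[
u(y)=\varphi(y)\int_{-\infty}^y\psi\chi\,d\mathsf m+\psi(y)\int_y^\infty\varphi\chi\,d\mathsf m .
\]
Here $\varphi$ is the decreasing fundamental solution, normalized so that $\psi'\varphi-\psi\varphi'$ is the scale density $\mathsf s'$. Differentiating,
\[
-\Big(\frac u\psi\Big)'(y)=\frac{\mathsf s'(y)}{\psi(y)^2}\int_{-\infty}^y\psi\chi\,d\mathsf m .
\]
For $\chi\equiv1$ we have $u=1/\rho$, so this expression is $\mu'(y)$. In general it therefore equals $\mu'(y)\int\chi\,d\nu_y$. Since $u/\psi\to0$ at $+\infty$, integration gives \eqref{eq:res}. Monotone convergence extends it to all $\chi\ge0$. The measures $\nu_m$ are the normalized restrictions of one measure to $(-\infty,m]$, so they are stochastically nondecreasing.

(ii) By the Wiener--Hopf factorization, $\overline Y_{\mathbf e}-Y_0$ is exponential with rate $\beta$ and independent of $Y_{\mathbf e}-\overline Y_{\mathbf e}$ \cite[Chs.~6 and 8]{Kyp}. This gives the formula for $\E_y[e^{-\rho T_a}]$ and \eqref{eq:res}. The $\nu_m$ are translates of $\nu_0$.
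\end{proof}

\end{document}
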